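\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\newtheorem*{dirac}{Weak Dirac Theorem}

\newcommand{\del}{\setminus}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cl}{cl}

\title[Matroids with large average hyperplane-size]{A short proof of the characterization of real-representable matroids with large average hyperplane-size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Campbell, Kroeker and Lund proved that, if the average hyperplane-size in a rank-$r$ real-representable matroid is large in terms of $r$, then every hyperplane contains one of at most $r-2$ fixed lines, and the matroid is degenerate apart from a bounded number of points. We give a short proof of this theorem, with the same bound on the number of exceptional points. The only result we take from incidence geometry is the Weak Dirac Theorem in the plane. The proof gives the explicit threshold $2^{O(r^{3})}$, and shows that the average hyperplane-size is at most polynomial in the size of a smallest hyperplane. It applies equally to complex-representable and orientable matroids.
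\end{abstract}

\maketitle

\section{Introduction}

The lines spanned by a finite non-collinear set in the real plane contain, on average, fewer than three of its points; this is a theorem of Melchior \cite{Melchior}. The analogous statement for planes fails badly. If the points are divided evenly between two skew lines, then each spanned plane contains more than half of them. Campbell, Geelen and Kroeker \cite{CGK} showed that a pair of skew lines is the only obstruction for planes, and found further obstructions in rank six. Campbell, Kroeker and Lund \cite{CKL} then described the obstructions in every rank. The purpose of this paper is to give a simpler proof of their theorem.

Its statement involves two definitions. The first goes back to Lov\'asz \cite{Lovasz}, Lund \cite{Lund} and Do \cite{Do}. For $j \geq 1$, a matroid of rank at least two is $(j+1)$-\emph{degenerate} if its ground set is the union of flats $G_{1}, \dots, G_{s}$ of rank at least two with $\sum_{i}(r(G_{i})-1) \leq j$.

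The second is from \cite{CKL}. Let $k,t \geq 1$, and consider the simple rank-$(k+1)$ real-representable matroids with $t$ points coloured red and the rest coloured blue, subject to the following conditions:
\begin{enumerate}
    \item[(C1)] at least two points are blue;
    \item[(C2)] each hyperplane contains a red point; and
    \item[(C3)] each line spanned by blue points is skew to some rank-$(k-1)$ flat with no red point.
\end{enumerate}
Write $b_{k}(t)$ for the maximum number of blue points in such a matroid, with $b_{k}(t)=0$ when there is no such matroid. Throughout, the \emph{size} of a flat means the number of points in it.

\begin{main}[Campbell, Kroeker and Lund \cite{CKL}]
For each $k \geq 2$ there is a constant $C_{k}$ with the following property. If $M$ is a rank-$(k+1)$ real-representable matroid whose average hyperplane-size exceeds $C_{k}$, then
\begin{enumerate}
    \item there is a set of at most $k-1$ lines of $M$ such that every hyperplane of $M$ contains one of them; and
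    \item for some $j \in \{1, \dots, k-1\}$, all but at most $b_{k-j}(j)$ points of $M$ lie in a $(j+1)$-degenerate restriction.
\end{enumerate}
\end{main}

Our proof gives $C_{k} = 2^{O(k^{3})}$. It also shows that, in fixed rank, the average hyperplane-size is bounded exactly when the minimum hyperplane-size is.

\begin{corollary}\label{smallest}
For $k \geq 2$, if a rank-$(k+1)$ real-representable matroid has a hyperplane of size $t$, then its average hyperplane-size is at most $C_{k}t^{k}$.
\end{corollary}

Beyond elementary matroid theory, we use one result without proof.

\begin{dirac}[Beck \cite{Beck}; Szemer\'edi and Trotter \cite{ST}]
There is an integer $D \geq 1$ such that every real-representable matroid with $n$ points and rank at least three has a point lying on at least $n/D$ lines.
\end{dirac}

This is a theorem about the plane, since a generic projection reduces it to rank three. Han \cite{Han} showed that one can take $D=3$, and Kroeker and Lund \cite{KL} recently gave a linear-algebraic proof of that bound. Any value of $D$ will do here.

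The only other property of the real-representable matroids that we need is closure under taking minors and under adding an element freely to a flat. Our results therefore hold in any class that has these closure properties and satisfies the Weak Dirac Theorem, with $D$ and $b_{k}(t)$ defined relative to the class. This covers all the classes treated in \cite[Section 1]{CKL}, among them the complex-representable and the orientable matroids.

The rest of this section compares our argument with earlier work and fixes terminology. Section 2 contains a greedy construction of hyperplanes that avoid the red points. Section 3 bounds the effect of principal truncation on the total size of the hyperplanes. Section 4 combines the two.

\subsection{The red-blue problem}

The problem of bounding $b_{2}(t)$ is due to Motzkin \cite{Motzkin}, Gr\"unbaum \cite{Grunbaum}, and Erd\H{o}s and Purdy \cite{ErdosPurdy}; see \cite{CKL} for its history. For larger $k$ it is not obvious that $b_{k}(t)$ is finite. This is established in \cite{CKL} by a separate induction, which uses both the Weak Dirac Theorem and Beck's theorem on spanned hyperplanes \cite{Beck}.

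\begin{theorem}[\cite{CKL}]\label{finite}
For $k,t \geq 1$, we have $b_{k}(t) = O_{k}(t)$.
\end{theorem}

We obtain this in a few lines from Lemma \ref{greedy}, which we need for the Main Theorem in any case.

\subsection{Counting hyperplanes and incidences}

To bound an average size, one needs a lower bound on the number of hyperplanes that matches an upper bound on the sum of their sizes. In \cite{CGK} and \cite{CKL}, following Lund \cite{Lund}, both are compared with $n\prod_{i=2}^{k}(n-|X_{i}|)$, where $n$ is the number of points and $X_{2} \subseteq \dots \subseteq X_{k}$ is a nested sequence of largest degenerate sets, called an optimal stratification. The upper bound is the main technical lemma of \cite{CGK}. The lower bound is proved in \cite{CKL} by an induction with several cases. That induction relies on Do's high-dimensional Beck theorem \cite{Do}, on the upper bound, and on lemmas showing that optimal stratifications survive suitable principal truncations.

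We compare both quantities with a different product. We repeatedly truncate a large flat to a point. If the $i$th step is applied to a matroid with $n_{i}$ points and lowers the rank by $d_{i}$, then our product is $\prod_{i} n_{i}^{d_{i}}$. Each bound can now be proved one factor at a time. The upper bound becomes a short count that is valid for any flat of any matroid (Lemma \ref{upper}). For the lower bound we count chains of small flats, which can be chosen greedily (Lemma \ref{greedy}) and then concatenated. Stratifications, Do's theorem and the upper bound of \cite{CGK} are not needed.

Several ideas are retained from earlier work. The plan of truncating a large flat, colouring the new point red, and lifting the blue hyperplanes is that of \cite{CKL}, and appears for planes in \cite{CGK}. So is the link between (C3) and the truncation of a line, which is due to \cite{CKL}. Lemma \ref{greedy} is a coloured form of Beck's theorem on spanned hyperplanes. In it, the choice of a large flat of least rank and the use of a blue complement follow \cite[Section 2]{CKL} (see also \cite{Do}). Projecting from points of high degree, while keeping only flats of bounded size, is a device used in \cite{Lund}.

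\subsection{Matroid terminology}

We follow Oxley \cite{Oxley}. A \emph{point} is a rank-one flat, so in a non-simple matroid it may have several elements. We write $\eps_{N}(X)$ for the size of a flat $X$ of $N$, and $\eps(N)$ for the number of points of $N$. When the points are coloured red and blue, a flat is \emph{blue} if it contains no red point. In particular, the empty flat is blue.

Sets $X$ and $Y$ are \emph{skew} if $r(X \cup Y) = r(X)+r(Y)$. A \emph{complement} of a flat $F$ is a flat $S$, skew to $F$, such that $S \cup F$ is spanning. Thus (C3) says that each line spanned by blue points has a blue complement. If $X$ is a flat and $X \cup F$ is spanning, then $X$ contains a complement of $F$: extend a basis of $F$ to a basis of the matroid using elements of $X$, and take the closure of the added elements.

\section{Point sets with many blue hyperplanes}

Fix $k \geq 1$. With $D$ as in the Weak Dirac Theorem, put
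\[
    c = D+3, \qquad \lambda = c^{k}, \qquad K = \lambda^{k+1}.
\]
Call a chain of blue flats $S_{0} \subset S_{1} \subset \dots \subset S_{d}$ \emph{thin} if each step raises the rank by exactly one and the size by at most $K$.

\begin{lemma}\label{greedy}
Let $t \geq 1$, and let $N$ be a loopless real-representable matroid of rank at most $k+1$ with $n \geq Kt$ points, at most $t$ of which are red. Then $N$ has a flat $F$, of size at least $3t$ and of some rank $d+1 \geq 2$, with the following property. For every blue complement $S$ of $F$, at least $(n/K)^{d}$ thin chains start at $S$ and end at a hyperplane of $N$.
\end{lemma}

\begin{proof}
Choose a flat $F$ of least rank such that $\eps_{N}(F) \geq \lambda^{r(F)}n/K$. This is possible because the ground set satisfies the inequality. Since $n/K \geq 1$, no flat of rank zero or one satisfies it. Put $d = r(F)-1$ and $q = \lambda^{d}n/K$. Then $1 \leq d \leq k$ and
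\[
    q \geq n/K \geq t, \qquad \eps_{N}(F) \geq \lambda q \geq c^{d}q \geq 3t.
\]
By the choice of $F$, every flat of rank at most $d$ has size less than $q$.

Let $S$ be a blue complement of $F$. For a flat $X \supseteq S$, let $N_{X} = (N/X)|(F \del X)$. This matroid has rank $r(N)-r(X)$, as $X \cup F$ is spanning. Its points correspond to the flats $Y = \cl(X \cup \{e\})$ with $e \in F \del X$, which we call the \emph{successors} of $X$. The point corresponding to $Y$ lies on exactly $\eps(N_{Y})$ lines of $N_{X}$.

Starting from $S_{0}=S$, we build a thin chain $S_{0} \subset \dots \subset S_{d}$ such that
\begin{equation}\label{invariant}
    \eps(N_{S_{i}}) \geq c^{d-i}q \quad \text{for all } i<d.
\end{equation}
This holds for $i=0$, since $N_{S}=N|F$. Suppose that $X=S_{i}$ has been chosen, where $i<d$, and let $p = c^{d-i-1}q \geq q$. Then $X$ has at least $cp$ successors. Discard a successor $Y$ if
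\begin{enumerate}
    \item[(a)] $Y$ contains a red point;
    \item[(b)] $Y$ has more than $K$ points outside $X$; or
    \item[(c)] $i \leq d-2$ and $\eps(N_{Y})<p$.
\end{enumerate}
The sets $Y \del X$ are pairwise disjoint, so (a) applies to at most $t \leq p$ successors, and (b) to at most $n/K \leq p$.

For (c), assume that $i \leq d-2$, so that $N_{X}$ has rank $d+1-i \geq 3$. Let $Z$ be the set of points of $N_{X}$ that lie on fewer than $p$ lines. If $Z$ spans $N_{X}$, then the Weak Dirac Theorem, applied to the restriction to $Z$, gives $|Z| < Dp$. If not, then the elements of these points do not span $F$ in $N$. They therefore lie in a flat of $N$ of rank at most $d$, and $|Z|<q$. In both cases (c) applies to at most $Dp$ successors.

At least $cp-(D+2)p = p \geq n/K$ successors remain. Taking any of them as $S_{i+1}$ keeps the chain thin and preserves (\ref{invariant}). After $d$ steps we reach a flat of rank $r(S)+d=r(N)-1$.
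\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Suppose that a simple rank-$(k+1)$ real-representable matroid with $t$ red points satisfies (C2) and (C3), and has at least $Kt$ points. The flat $F$ given by Lemma \ref{greedy} has size at least $3t$, so it contains two blue points. By (C3), the line through them has a blue complement $X$. Since $X \cup F$ is spanning, $X$ contains a blue complement of $F$. The lemma now provides a blue hyperplane, contrary to (C2). Hence $b_{k}(t) < Kt$.
\end{proof}

\section{Principal truncation and incidences}

Let $N$ be a loopless matroid with rank function $r$, and let $F$ be a flat of rank $d+1 \geq 2$. The \emph{complete principal truncation} $N \div F$ is obtained by adding $d$ elements freely to $F$ and contracting them; see \cite[Chapter 7]{Oxley}. It is a loopless matroid on the same ground set as $N$, with rank function
\begin{equation}\label{rank}
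    r'(X) = \min\{r(X),\ r(X \cup F)-d\}.
\end{equation}
If $N$ is real-representable, then so is $N \div F$, since the new elements can be represented by generic vectors in the span of $F$. The following description of its flats is standard.

\begin{proposition}\label{flats}
The flats of $N \div F$ are the flats of $N$ that contain $F$, whose rank drops by $d$, and the flats of $N$ that are skew to $F$, whose rank is unchanged.
\end{proposition}

\begin{proof}
By (\ref{rank}), $r'(X)=r(X)$ if $X$ is skew to $F$, and $r'(X) = r(X \cup F)-d = r'(X \cup F)$ otherwise. So a flat of $N \div F$ is skew to $F$ in $N$ or contains $F$. It is also a flat of $N$, because $r'(X)=r'(\cl_{N}(X))$. Conversely, if $X$ is a flat of $N$ of either kind and $e \notin X$, then both terms in the formula for $r'(X \cup \{e\})$ exceed $r'(X)$.
\end{proof}

Reading off the points and the hyperplanes, we obtain the following.
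\begin{enumerate}
    \item[(T1)] The points of $N \div F$ are $F$ and the points of $N$ outside $F$.
    \item[(T2)] The hyperplanes of $N \div F$ are the hyperplanes of $N$ containing $F$ and the complements of $F$ in $N$. Hence every hyperplane of $N$ contains a hyperplane of $N \div F$.
\end{enumerate}

Let $\sigma(N) = \sum_{H} (\eps_{N}(H)+1)$, where $H$ ranges over the hyperplanes of $N$. Note that $\sigma(N)=1$ when $N$ has rank one.

\begin{lemma}\label{upper}
If $N$ is a loopless matroid with $n$ points and $F$ is a flat of rank $d+1 \geq 2$, then $\sigma(N) \leq 2n^{d}\sigma(N \div F)$.
\end{lemma}

\begin{proof}
Let $S$ be a hyperplane of $N \div F$, of size $s$ in that matroid. By (T2), it suffices to show that the hyperplanes of $N$ containing $S$ contribute at most $2n^{d}(s+1)$ to $\sigma(N)$. If $F \subseteq S$, then $S$ is the only such hyperplane, and it contributes at most $n$.

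Otherwise $S$ is a complement of $F$, and has size $s$ in $N$ by (T1). A hyperplane $H \supseteq S$ is spanned by $S$ and a sequence of $d$ points, the first of which can be any point of $H$ outside $S$. There are only $n^{d}$ sequences of $d$ points. So there are at most $n^{d}$ such hyperplanes, and the sum of $\eps_{N}(H)-s$ over them is also at most $n^{d}$. Their contribution is at most $n^{d}(s+1)+n^{d}$.
\end{proof}

A \emph{collapse} of a simple matroid $M$ is a matroid $N = M \div F_{1} \div \dots \div F_{m}$, where $m \geq 0$ and each $F_{i}$ is a flat of rank at least two in $M \div F_{1} \div \dots \div F_{i-1}$. We do not simplify, so $N$ has the same ground set as $M$. We colour a point of $N$ red if it has more than one element, and blue otherwise. By (T1), each red point is one of the sets $F_{i}$. By Proposition \ref{flats} and (T1), a blue flat of $N$ is a flat of $M$ with the same rank and size. The next lemma is a version of the rank formula in \cite[Section 4]{CKL}.

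\begin{lemma}\label{red}
The red points $G_{1}, \dots, G_{s}$ of a collapse $N$ of a simple matroid $M$ are flats of $M$ of rank at least two, and $\sum_{i=1}^{s}(r_{M}(G_{i})-1) = r(M)-r(N)$.
\end{lemma}

\begin{proof}
The points of $N$ partition the ground set. By Proposition \ref{flats}, they are flats of every matroid in the sequence from $M$ to $N$. At each truncation exactly one of them contains the truncated flat. Its rank drops by the same amount as the rank of the matroid, and the other ranks do not change. So the sum of $r_{M}(G)-1$ over all points $G$ of $N$ is $r(M)-r(N)$. Since $M$ is simple, the nonzero terms are exactly those of the red points.
\end{proof}

\section{Proof of the main theorem}

The Main Theorem and Corollary \ref{smallest} both follow from the next result. We keep the constant $K$ of Section 2, and set $C_{k} = (2k^{2}K^{3})^{k} = 2^{O(k^{3})}$.

\begin{theorem}\label{tech}
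Let $t \geq k \geq 2$, and let $M$ be a simple rank-$(k+1)$ real-representable matroid whose average hyperplane-size exceeds $(2kK^{3}t)^{k}$. Then $M$ has a collapse with no blue hyperplane, in which every red point has more than $t$ elements.
\end{theorem}

We first derive the two consequences.

\begin{proof}[Proof of the Main Theorem]
We may assume that $M$ is simple. By Theorem \ref{tech} with $t=k$, some collapse of $M$ has no blue hyperplane. Choose such a collapse $N$ of least rank, and let $j = r(M)-r(N)$. All hyperplanes of $M$ are blue, as is the empty hyperplane of a rank-one collapse. Hence $1 \leq j \leq k-1$.

Let $G_{1}, \dots, G_{s}$ be the red points of $N$. By Lemma \ref{red}, $s \leq j$, each $G_{i}$ contains a line $L_{i}$ of $M$, and the restriction of $M$ to $G_{1} \cup \dots \cup G_{s}$ is $(j+1)$-degenerate. By (T2), every hyperplane of $M$ contains a hyperplane of $N$, and therefore contains one of $L_{1}, \dots, L_{s}$. This proves (1).

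For (2), it remains to show that $N$ has at most $b_{k-j}(j)$ blue points. We may assume that it has a blue point $e$. As $e$ is not a hyperplane, $r(N) \geq 3$. For each line $L$ of $N$, the collapse $N \div L$ has a blue hyperplane, by the minimality of $r(N)$. By (T1) and (T2), this is a blue complement of $L$ in $N$. When $L$ passes through $e$, such a complement contains a second blue point. Thus the simplification of $N$ satisfies (C1)--(C3), with $k-j$ in place of $k$, and has $s$ red points. Add $j-s$ further red points freely. This does not change the non-spanning blue flats, so it preserves (C1)--(C3). The bound now follows from the definition of $b_{k-j}(j)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{smallest}]
We may assume that the matroid is simple, and clearly $t \geq k$. If it had a collapse as in Theorem \ref{tech}, then by (T2) each of its hyperplanes would have more than $t$ elements. So the average hyperplane-size is at most $(2kK^{3}t)^{k} \leq C_{k}t^{k}$.
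\end{proof}

It remains to multiply out the bounds of Lemmas \ref{greedy} and \ref{upper}.

\begin{proof}[Proof of Theorem \ref{tech}]
We define collapses $M_{0}, M_{1}, \dots$ of $M$, starting with $M_{0}=M$. By Lemma \ref{red}, every collapse has at most $k \leq t$ red points. As long as $M_{i-1}$ has $n_{i} \geq Kt$ points, let $F_{i}$ be the flat of $M_{i-1}$ given by Lemma \ref{greedy}, let $d_{i}+1$ be its rank, and put $M_{i} = M_{i-1} \div F_{i}$. The rank drops at each step, so the process ends with a collapse $N=M_{m}$ that has fewer than $Kt$ points. Each red point of $N$ is one of the sets $F_{i}$, and so has more than $t$ elements. Suppose, for a contradiction, that $N$ has a blue hyperplane $S$. Put
\[
    j = \sum_{i=1}^{m} d_{i} = r(M)-r(N) \leq k, \qquad P = \prod_{i=1}^{m} n_{i}^{d_{i}}.
\]

We first bound $\sigma(M)$. We have $\sigma(N) \leq (2Kt)^{k-j}$: this is trivial if $r(N)=1$, and otherwise follows from Lemma \ref{upper} with $F=E(N)$. Applying that lemma to each of the $m \leq j$ truncations gives
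\begin{equation}\label{total}
    \sigma(M) \leq 2^{m}P\sigma(N) \leq (2Kt)^{k}P.
\end{equation}

Next we count hyperplanes. By (T1) and (T2), a blue hyperplane of $M_{i}$ is a blue complement of $F_{i}$ in $M_{i-1}$. So it starts at least $(n_{i}/K)^{d_{i}}$ thin chains that end at blue hyperplanes of $M_{i-1}$. Begin with $S$, and concatenate such chains for $i=m,m-1,\dots,1$. Blue flats keep their rank and size in $M$, so we obtain at least $P/K^{k}$ thin chains in $M$, each leading from $S$ to a hyperplane in $j$ steps.

If one of these chains ends at $H$, then $|H \del S| \leq kK$. A chain is determined by naming one new element at each step, so at most $(kK)^{k}$ of the chains end at $H$. Hence $M$ has at least $P/(kK^{2})^{k}$ hyperplanes. By (\ref{total}), their average size is at most $(2kK^{3}t)^{k}$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beck}
J\'ozsef Beck.
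\newblock On the lattice property of the plane and some problems of Dirac, Motzkin and Erd\H{o}s in combinatorial geometry.
\newblock {\em Combinatorica}, 3:281--297, 1983.

\bibitem{CGK}
Rutger Campbell, Jim Geelen, and Matthew E. Kroeker.
\newblock Average plane-size in complex-representable matroids.
\newblock arXiv:2310.02826, 2023.

\bibitem{CKL}
Rutger Campbell, Matthew E. Kroeker, and Ben Lund.
\newblock Characterizing real-representable matroids with large average hyperplane-size.
\newblock arXiv:2410.05513, 2024.

\bibitem{Do}
Thao Do.
\newblock Extending Erd\H{o}s--Beck's theorem to higher dimensions.
\newblock {\em Computational Geometry}, 90:101625, 2020.

\bibitem{ErdosPurdy}
Paul Erd\H{o}s and George Purdy.
\newblock Some combinatorial problems in the plane.
\newblock {\em J. Combin. Theory Ser. A}, 25:205--210, 1978.

\bibitem{Grunbaum}
Branko Gr\"unbaum.
\newblock Arrangements of colored lines.
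\newblock {\em Notices Amer. Math. Soc.}, 22:A-200, 1975.

\bibitem{Han}
Zeye Han.
\newblock A note on the weak Dirac conjecture.
\newblock {\em Electron. J. Combin.}, 24(1):P1.63, 2017.

\bibitem{KL}
Matthew E. Kroeker and Ben Lund.
\newblock Ordinary lines, point degrees, and matroid density.
\newblock arXiv:2610.21415, 2026.

\bibitem{Lovasz}
L\'aszl\'o Lov\'asz.
\newblock Flats in matroids and geometric graphs.
\newblock In {\em Combinatorial Surveys (Proc. Sixth British Combinatorial Conference)}, pages 45--86, 1977.

\bibitem{Lund}
Ben Lund.
\newblock Essential dimension and the flats spanned by a point set.
\newblock {\em Combinatorica}, 38(5):1149--1174, 2018.

\bibitem{Melchior}
Eberhard Melchior.
\newblock \"Uber Vielseite der projektiven Ebene.
\newblock {\em Deutsche Math.}, 5:461--475, 1941.

\bibitem{Motzkin}
Theodore Motzkin.
\newblock The lines and planes connecting the points of a finite set.
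\newblock {\em Trans. Amer. Math. Soc.}, 70(3):451--464, 1951.

\bibitem{Oxley}
James Oxley.
\newblock {\em Matroid Theory}, second edition.
\newblock Oxford University Press, 2011.

\bibitem{ST}
Endre Szemer\'edi and William T. Trotter.
\newblock Extremal problems in discrete geometry.
\newblock {\em Combinatorica}, 3:381--392, 1983.

\end{thebibliography}

\end{document}
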